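\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\ST}{\mathscr{S}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\pa}{\partial}
\newcommand{\td}{\mathrm{d}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\CT}{CT}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\ad}{ad}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
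\numberwithin{equation}{section}

\begin{document}

\title[Primitive forms via constant terms]{Primitive forms for log Landau-Ginzburg mirrors of toric manifolds via constant terms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chan, Ma and Wen constructed primitive forms perturbatively for the logarithmic Landau-Ginzburg mirror of a projective toric manifold, and obtained a logarithmic Frobenius manifold from them. We give a short algebraic proof of their theorem. The higher residue pairing is a signed sum of constant terms, one for each maximal cone of the fan. The primitive form comes from a single recursion, each step of which is a division with remainder.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection*{Background}
According to Givental \cite{Gi} and Hori-Vafa \cite{HV}, the mirror of a projective toric manifold $Y$ is a family of Laurent polynomials. K.~Saito's theory of \emph{primitive forms} \cite{S1}, extended to Laurent polynomials by Douai-Sabbah \cite{DS}, attaches Frobenius manifolds to such Landau-Ginzburg (LG) models. At the large radius limit the mirror torus breaks into a union $X$ of affine spaces. For $Y=\mathbb{P}^2$, the tori $\{z_1z_2z_3=q\}$ break into the three coordinate planes of $\C^3$, and the superpotential is $f=z_1+z_2+z_3$.

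Chan-Ma-Wen \cite{CMW} start from this limit. They regard $X$, with its log structure and superpotential, as a \emph{log LG model} $(X^\dag,\phi,f)$, and apply the perturbative method of Li-Li-Saito \cite{LLS} to its universal unfolding. Most of their work goes into the \emph{higher residue pairing}. It requires a Dolbeault resolution on the singular space $X$, a homotopy to compactly supported forms, and a higher-dimensional version of the regularized integrals of Li-Zhou \cite{LZ}. A moving lemma then gives a good basis, and a Deligne extension followed by a Birkhoff factorization gives the primitive form.

\subsection*{Main results}
We give a direct algebraic proof of their main theorem.

\begin{theorem}[{\cite[Theorem 1.1]{CMW}}]\label{main}
Let $Y$ be any projective toric manifold, and let $\ST$ be the base of the universal unfolding of its log LG mirror $(X^\dag,\phi,f)$. The Brieskorn lattice of the unfolding has a higher residue pairing, a good opposite filtration and a primitive form $\zeta$. The form $\zeta$ is computed order by order by the recursion \eqref{recursion}, and it makes $\ST$ a logarithmic Frobenius manifold.
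\end{theorem}

As in \cite[\S3]{CMW}, these structures live on the formal completion of the base at its central point. We obtain the same primitive form as there, and the same pairing up to a constant factor (Remark \ref{comparison}). Besides basic commutative algebra, the proof uses only two textbook facts about toric manifolds, stated as (T1) and (T2) below. It has three steps.

First, we invert the variables belonging to each cone of the fan. For every nonzero cone, the twisted de Rham complex becomes acyclic. A cohomology class can therefore be pushed to the maximal cones, where we take constant terms. The two sides of each wall cancel, and this defines the pairing over the whole unfolding at once. Its flatness is the Leibniz rule.

Second, flatness and homogeneity force the pairing on the central fiber to be a multiple of the Poincar\'e pairing of $Y$. One explicit cocycle shows that the multiple is $1$. This gives a good basis without a moving lemma.

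Third, we choose a frame in which the Gauss-Manin operator along \emph{one} radial vector field has a matrix independent of the formal variable $u$. At each order this is a division with remainder. Uniqueness of the division then puts the other directions, the pairing and the grading into normal form. The first vector of the frame is $\zeta$.

\subsection*{Relation with earlier work}
The plan of localizing near the critical point and cancelling contributions across walls is that of \cite{CMW}. The use of a \v{C}ech complex to define higher residues of isolated singularities goes back to K.~Saito \cite{S2}; Kim-Kim \cite{KK} give an account with odd variables close to ours. The complex of localizations indexed by cones is familiar from Hochster's computation of the local cohomology of face rings \cite[\S5.3]{BH}. Our observation is that, on the degenerating mirror family, the ordinary constant term is a trace on this complex.

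Frames like that of the third step were constructed for quantum $D$-modules by Guest \cite{Gu} and Iritani \cite{I1}. The closest result is the extension of framing theorem of Hinault-Yu-Zhang-Zhang \cite[Theorem 4.2]{HYZZ}, which also derives a recursion from the nilpotency of the residues. They work over a smooth base, one variable at a time. The radial vector field removes that induction and allows our base to be singular. The final passage from the frame to a Frobenius structure is the standard one \cite{S1,Ba,R}, and we include it for completeness.

There are other routes to closely related statements. Reichelt-Sevenheck \cite{RS} treat weak Fano toric manifolds using hypergeometric systems. Iritani \cite{I2} obtains primitive forms from shift operators in equivariant Gromov-Witten theory. Coates-Corti-Iritani-Tseng \cite{CCIT} use the same formal logarithmic family as we do, and identify its Gauss-Manin system and pairing with those of quantum cohomology by means of a mirror theorem. We neither use nor reprove these identifications.

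\subsection*{Organization of the paper}
Section \ref{sec:model} describes the unfolding and its Brieskorn lattice. Section \ref{sec:pairing} contains the first two steps. Section \ref{sec:primitive} contains the third step, the proof of Theorem \ref{main}, and an example.

\subsection*{Notation summary}
A cone is identified with the set of indices of its rays, so the zero cone is $\emptyset$. For a set $I$ of indices, $z_I=\prod_{i\in I}z_i$. We write $H=H^*(Y,\C)$ and give $H^{2k}(Y,\C)$ degree $k$; our degrees are half those of \cite{CMW}. A bar denotes the substitution $u\mapsto -u$.

\section{The log LG model and its unfolding}\label{sec:model}

\subsection{Constructions}
Let $\Sigma$ be the fan of $Y$, with lattice $N=\Z^n$ and primitive ray generators $\rho_i=(\rho_{i1},\dots,\rho_{in})$, $1\le i\le d$. We may assume that $\rho_1,\dots,\rho_n$ is the standard basis and spans a cone. Let $x_i\in H$ be the class of the $i$-th toric divisor, and put
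\[
A_0=\C[z_1,\dots,z_d]/(z_I: I\notin\Sigma),\qquad
g_k=\sum_{i=1}^d\rho_{ik}z_i,\qquad
L=\ker(\Z^d\xrightarrow{\rho}N).
\]
We use the following facts; see \cite[\S\S3, 10]{Da} and \cite[\S5.2]{Fu} for the first, and \cite[Chapter 6]{CLS} for the second.
\begin{enumerate}
\item[(T1)] $A_0$ is a graded free module over the polynomial ring $\C[g_1,\dots,g_n]$, and $z_i\mapsto x_i$ induces $A_0/(g_1,\dots,g_n)\cong H$. The classes $x_\tau$, $\tau\in\Sigma$, span $H$, and $\int_Yx_\sigma=1$ for each maximal cone $\sigma$.
\item[(T2)] $L=H_2(Y,\Z)$, with $x_i\cdot p=p_i$. The cone of effective curves and the nef cone are dual, strictly convex, rational polyhedral cones. For each $\tau\in\Sigma$, every nef class is a nonnegative combination of the $x_i$ with $i\notin\tau$.
\end{enumerate}
Let $P\subset L$ be the monoid of lattice points in the cone of effective curves. By (T2), for every $\tau\in\Sigma$,
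\begin{equation}\label{effective}
p\in L\ \text{ and }\ p_i\ge0\text{ for all }i\notin\tau\quad\Longrightarrow\quad p\in P.
\end{equation}

Put $Q=\N^d+P\subset\Z^d$, so that $\C[P]\subset\C[Q]\subset\C[z_1^{\pm1},\dots,z_d^{\pm1}]$. As $\Sigma$ is smooth and complete, each coset of $L$ in $\Z^d$ contains exactly one $c\in\N^d$ supported on a cone. By \eqref{effective}, the coset meets $Q$ in $c+P$. Thus $\C[Q]$ is free over $\C[P]$ on these monomials $z^c$, and the fiber of
\[
\Spec\C[Q]\longrightarrow\Spec\C[P]
\]
over the torus-fixed point is $X=\Spec A_0$. Give both spaces their toric log structures. Pulling back to the standard log point by an ample class $P\to\N$, and taking $f=z_1+\dots+z_d$, gives the log LG model $(X^\dag,\phi,f)$. A splitting $\Z^d\cong N\oplus L$ identifies $Q$ with the monoid called $P_\varphi$ in \cite[\S3.1]{CMW}, whose construction comes from \cite{GHK}.

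Choose square-free monomials $\varphi_1=1,\varphi_2,\dots,\varphi_\mu$ in the $z_i$ whose classes form a basis of $H$. We use the same letters for these classes. Let $J=\{j:\deg\varphi_j\ne1\}$. The \emph{universal unfolding} is the above family with the superpotential
\[
F=f+\sum_{j\in J}t_j\varphi_j .
\]
Its base is $\ST=\Spf R$, where $R$ is the completion of $\C[P][t]$ at the ideal $\fm$ generated by the $t_j$ and the $z^p$ with $p\in P\setminus0$. We set
\[
\Lambda=R[[u]],\qquad \fn=(\fm,u),\qquad A=\varprojlim_r\ \C[Q][t,u]/\fn^r .
\]

Let $\widetilde\Theta$ be the free $R$-module on the derivations $\theta_i=z_i\pa/\pa z_i$ and $\pa_j=\pa/\pa t_j$. The fields $\tilde\theta_k=\sum_i\rho_{ik}\theta_i$, $1\le k\le n$, annihilate $R$, and hence commute with all of $\widetilde\Theta$. The module of log vector fields on $\ST$ is $\Theta=\widetilde\Theta/\langle\tilde\theta_1,\dots,\tilde\theta_n\rangle$. It is free, and (T1) gives
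\begin{equation}\label{tangent}
\Theta/\fm\Theta\cong H,\qquad\theta_i\mapsto x_i,\quad\pa_j\mapsto\varphi_j .
\end{equation}

\subsection{The Brieskorn lattice and the Gauss-Manin connection}
For $v\in\widetilde\Theta$, consider the operators
\[
D_v=uv+v(F),\qquad E=\sum_{i=1}^d\theta_i+\sum_{j\in J}(1-\deg\varphi_j)t_j\pa_j,\qquad\Gr=u\pa_u+E
\]
on $A$. We have $E(F)=F$, and
\begin{equation}\label{commutators}
[D_v,D_w]=uD_{[v,w]},\qquad[\Gr,D_v]=D_v+D_{[E,v]} .
\end{equation}
Abbreviate $D_i=D_{\theta_i}$ and $\tilde D_k=D_{\tilde\theta_k}$.

The relative log forms are $A\otimes\bigwedge^\bullet N$, where $\td\log z_i=\rho_i$. The volume form is $\Omega=\rho_1\wedge\dots\wedge\rho_n$, and the twisted differential is the $\Lambda$-linear map
\[
\td_F=u\,\td+\td F\wedge=\sum_{i=1}^d\rho_i\wedge D_i=\sum_{k=1}^n\rho_k\wedge\tilde D_k .
\]
The \emph{Brieskorn lattice} is its top cohomology. Dividing by $\Omega$, we write it as
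\[
\cH=A\Big/\sum_{k=1}^n\tilde D_kA .
\]
By \eqref{commutators}, $\Gr$ and $D_v$ act on $\cH$, and there $D_v$ depends only on the image of $v$ in $\Theta$. The \emph{Gauss-Manin connection} on $\cH[u^{-1}]$ is given by
\[
\nabla_v=u^{-1}D_v,\qquad\nabla_{u\pa_u}=\Gr-\nabla_E=u\pa_u-F/u .
\]
It is flat by \eqref{commutators}.

\begin{lemma}[Freeness]\label{free}
The $\Lambda$-module $\cH$ is free on $\varphi_1,\dots,\varphi_\mu$, and $\td_F$ has no cohomology in degrees other than $n$.
\end{lemma}

\begin{proof}
The elements $\tilde D^\alpha\varphi_j$, $\alpha\in\N^n$, reduce modulo $\fn$ to the elements $g^\alpha\varphi_j$, which form a basis of $A_0$ by (T1). Since $A/\fn^rA$ is free over the Artinian local ring $\Lambda/\fn^r$, they form a basis of it for every $r$. Hence $A$ is the $\fn$-adic completion of $H\otimes\Lambda[y_1,\dots,y_n]$, with $\tilde D_k$ acting as $y_k$. The Koszul complex of $y_1,\dots,y_n$ on $\C[y]$ is the direct sum of $\C\,\Omega$ and a contractible complex of vector spaces. Tensor this decomposition with $H\otimes\Lambda$ and complete.
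\end{proof}

We use this basis to write $\cH=H\otimes\Lambda$ and $\cH_0:=\cH/\fm\cH=H[[u]]$.

\begin{lemma}[Residues]\label{residue}
On $\cH_0=H[[u]]$, the operator $D_i$ is cup product with $x_i$, and the class of a square-free monomial $z_I$ is $x_I$.
\end{lemma}

\begin{proof}
On $\cH_0$ the operators $D_i=u\theta_i+z_i$ are $\C[[u]]$-linear and commute. The map $\C[z]\to\cH_0$, $h\mapsto h(D_1,\dots,D_d)1$, sends each square-free monomial $z_I$ to its own class. Its kernel is an ideal which contains the $z_I$ with $I\notin\Sigma$, and also the $g_k$, because $g_k(D)=\tilde D_k$. So the map factors through $H$. It fixes each $\varphi_j$, hence is the inclusion $H\subset H[[u]]$. By construction it carries multiplication by $x_i$ to $D_i$.
\end{proof}

\begin{remark}
Allowing coefficients holomorphic on $X$, as in \cite{CMW}, gives the same cohomology. Modulo $\fn$, both complexes are Koszul complexes of the $g_k$, with coherent cohomology sheaves supported at the origin. They are quasi-isomorphic because analytification is exact and $X$ is Stein. Flatness and induction give the same statement modulo each $\fn^r$, and hence in the limit.
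\end{remark}

\section{The higher residue pairing}\label{sec:pairing}

\subsection{A trace map from constant terms}
For $\tau\in\Sigma$, let $A_\tau$ be the $\fn$-adic completion of $\C[Q][z_\tau^{-1}][t,u]$. Thus $A_\emptyset=A$ and $A_\tau/\fn A_\tau=A_0[z_\tau^{-1}]$, and there are natural maps $A_\tau\to A_{\tau'}$ for $\tau\subset\tau'$.

The \emph{constant term} along the fibers is defined on monomials by
\[
\CT(z^c)=\begin{cases}z^c,&c\in L,\\0,&c\notin L.\end{cases}
\]
An exponent occurring in $\C[Q][z_\tau^{-1}]$ is the sum of an element of $P$ and a vector that is nonnegative outside $\tau$. If it lies in $L$, it lies in $P$ by \eqref{effective}. We therefore get $\Lambda$-linear maps
\[
\CT:A_\tau\to\Lambda .
\]
They are compatible with the maps $A_\tau\to A_{\tau'}$, and commute with $\theta_i$, $\pa_j$ and $\Gr$.

Take variables $\epsilon_1,\dots,\epsilon_d$ of cohomological degree $1$, which anticommute with each other and with $N$. Let $\epsilon_I$ be their product over $I$ in increasing order, and impose $\epsilon_I=0$ for $I\notin\Sigma$. Consider the graded-commutative algebra and the operator
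\[
T=\bigoplus_{\tau\in\Sigma}\epsilon_\tau A_\tau\otimes{\textstyle\bigwedge^\bullet}N,\qquad
\delta=\td_F+\sum_{i=1}^d\epsilon_i=\sum_{i=1}^d(\rho_iD_i+\epsilon_i).
\]
Here $D_i$ acts on coefficients, while $\rho_i$ and $\epsilon_i$ act by left multiplication. Since the $D_i$ commute, $\delta^2=0$. Setting all $\epsilon_i=0$ gives a surjective chain map $\pi:T\to A\otimes\bigwedge^\bullet N$.

\begin{lemma}\label{qiso}
Both $\pi$ and its reduction modulo $\fn$ are quasi-isomorphisms.
\end{lemma}

\begin{proof}
Filter $\ker\pi$ by the number of $\epsilon$'s. It is enough to show that the complex $(A_\tau\otimes\bigwedge^\bullet N,\td_F)$ and its reduction are acyclic for $\tau\ne\emptyset$. Pick $i\in\tau$. As $x_i^{n+1}=0$ in $H$, there are polynomials $c_k$ with $z_i^{n+1}=\sum_kc_kg_k$ in $A_0$. Let $\iota_k$ be contraction with the $k$-th coordinate function on $N$, and put $h=z_i^{-n-1}\sum_kc_k\iota_k$. Modulo $\fn$ we have $\td_F=\sum_kg_k\rho_k\wedge$, so
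\[
\td_Fh+h\,\td_F\equiv1\pmod\fn .
\]
By completeness this $\Lambda$-linear chain map is invertible. It is also null-homotopic, so the cohomology vanishes. The same applies to the reduction.
\end{proof}

Define the \emph{trace} $\Tr:T^n\to\Lambda$ by
\[
\Tr(\epsilon_{i_1}\cdots\epsilon_{i_n}a)=\det(\rho_{i_1},\dots,\rho_{i_n})\,\CT(a)
\]
for each maximal cone $\sigma=\{i_1,\dots,i_n\}$ and $a\in A_\sigma$, and by zero on forms of positive degree in $N$.

\begin{lemma}[Stokes formula]\label{stokes}
$\Tr(b\,\delta\gamma)=0$ for all $b\in A$ and $\gamma\in T^{n-1}$.
\end{lemma}

\begin{proof}
Only terms of degree $0$ in $N$ contribute. So we may discard $\td_F$ and take $\gamma=\epsilon_\tau a$ with $\dim\tau=n-1$. The wall $\tau$ lies in exactly two maximal cones, $\tau\cup\{i\}$ and $\tau\cup\{i'\}$, and
\[
\Tr(b\,\delta\gamma)=\Tr(\epsilon_i\epsilon_\tau\,ba)+\Tr(\epsilon_{i'}\epsilon_\tau\,ba).
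\]
The vectors $\rho_i$ and $\rho_{i'}$ lie on opposite sides of $\tau$ and $\Sigma$ is smooth, so the two determinants are $1$ and $-1$. The two constant terms are both $\CT(ba)$.
\end{proof}

\subsection{The pairing and a good basis}
By Lemma \ref{qiso}, each $a\in\cH$ has a \emph{lift}: a cocycle $\tilde a\in T^n$ such that $\pi\tilde a$ represents $a\Omega$. It is unique up to a coboundary. By Lemma \ref{stokes},
\[
K(a,b)=\Tr(\bar b\,\tilde a)\in\Lambda,\qquad a\in\cH,\ b\in A,
\]
is well defined. It is sesquilinear: $K(\lambda a,b)=\lambda K(a,b)=K(a,\bar\lambda b)$ for $\lambda\in\Lambda$.

\begin{proposition}\label{pairing}
$K$ descends to a pairing $\cH\times\cH\to\Lambda$. For $v\in\Theta$ it satisfies
\begin{align}
u\,vK(a,b)&=K(D_va,b)-K(a,D_vb),\label{flat}\\
(\Gr+n)K(a,b)&=K(\Gr a,b)+K(a,\Gr b).\label{homogeneous}
\end{align}
\end{proposition}

\begin{proof}
We first prove \eqref{flat} for $b\in A$ and $v\in\widetilde\Theta$. Both sides are $R$-linear in $v$, so let $v$ be some $\theta_i$ or $\pa_j$. Then $D_v$ commutes with $\delta$ and $\pi$, so $D_v\tilde a$ is a lift of $D_va$. Now take the trace of the Leibniz rule
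\[
u\,v(\bar b\,\tilde a)=\bar b\,D_v\tilde a-\overline{D_vb}\;\tilde a .
\]
For $v=\tilde\theta_k$, the left side of \eqref{flat} is zero and $D_va=0$ in $\cH$. Hence $K(a,\tilde D_kb)=0$, and $K$ descends.

Let $\Gr'$ act on $T$ as $\Gr-l$ on forms of degree $l$ in $N$. It commutes with $\delta$, since $[\Gr,D_i]=D_i$. So $\Gr'\tilde a$ is a lift of $(\Gr-n)a$. As $\Tr\circ\Gr'=\Gr\circ\Tr$, the Leibniz rule for $\Gr'$ gives \eqref{homogeneous}.
\end{proof}

We call $K$ the \emph{higher residue pairing}. Equation \eqref{flat} says that it is $\nabla$-flat along $\ST$. Together with \eqref{homogeneous} it gives
\[
(u\pa_u+n)K(a,b)=K(\nabla_{u\pa_u}a,b)+K(a,\nabla_{u\pa_u}b).
\]
Symmetry and nondegeneracy will be part of Proposition \ref{normal}.

\begin{proposition}[Good basis]\label{good}
Let $K_0:\cH_0\times\cH_0\to\C[[u]]$ be the reduction of $K$ modulo $\fm$. Then $K_0(a,b)=\int_Yab$ for all $a,b\in H$.
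\end{proposition}

\begin{proof}
Since $\theta_i\Lambda\subset\fm\Lambda$, equation \eqref{flat} and Lemma \ref{residue} give $K_0(x_ia,b)=K_0(a,x_ib)$. The $x_i$ generate $H$, so $K_0(a,b)=K_0(ab,1)$. If $c\in H$ has degree $l$, then $K_0(c,1)\in\C u^{l-n}\cap\C[[u]]$ by \eqref{homogeneous}. This is zero for $l<n$ and constant for $l=n$. Thus $K_0$ is a constant multiple of the Poincar\'e pairing on $H$. By Lemma \ref{residue}, the constant is $K(z_\sigma,1)$ modulo $\fn$, where $\sigma=\{1,\dots,n\}$.

We compute it in $T/\fn T$, as Lemmas \ref{qiso} and \ref{stokes} allow. There $\delta$ is multiplication by $w_1+\dots+w_d$, where $w_i=z_i\rho_i+\epsilon_i$. We claim that
\[
w=w_1w_2\cdots w_n
\]
is a cocycle. For $i\le n$ we have $w_iw=0$ because $w_i$ is odd. For $i>n$, the set $I=\sigma\cup\{i\}$ is not a cone. The $\epsilon_\tau$-component of $w_iw$, for a cone $\tau\subset I$, is a multiple of $z_{I\setminus\tau}=z_I/z_\tau$, which is zero in $A_0[z_\tau^{-1}]$. This proves the claim. Finally, $\pi w=z_\sigma\Omega$ and $\Tr w=\Tr(\epsilon_1\cdots\epsilon_n)=1$.
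\end{proof}

\section{Perturbative construction of the primitive form}\label{sec:primitive}

\subsection{The recursion}
For a power series $w$ in $u$, write $Sw=(w-w|_{u=0})/u$.

\begin{lemma}[Division]\label{division}
Let $\nu$ be a nilpotent endomorphism of a complex vector space $W$, and let $r$ be a positive integer. For each $w\in W[[u]]$ there is exactly one $y\in W[[u]]$ such that $(ru+\nu)y-w$ is independent of $u$. It is the finite sum
\[
y=\sum_{l\ge0}r^{-l-1}(-\nu)^lS^{l+1}w .
\]
\end{lemma}

\begin{proof}
The condition says $(r+\nu S)y=Sw$. The operator $\nu S$ is nilpotent, since $\nu$ commutes with $S$.
\end{proof}

Fix an integral ample class $\omega=\sum_i\omega_ix_i$, and consider the radial vector field
\[
\xi=\sum_{i=1}^d\omega_i\theta_i+\sum_{j\in J}t_j\pa_j .
\]
Since $\omega$ is positive on $P\setminus0$, we have $R=\prod_{r\ge0}R_r$, where $\xi$ acts on the finite-dimensional space $R_r$ by $r$, and $R_0=\C$. For a matrix $M$ over $\Lambda$, let $M_r$ be its component over $R_r[[u]]$. On $\cH=H\otimes\Lambda$ we have $D_\xi=u\xi+B$ for a matrix $B$ over $\Lambda$. By Lemma \ref{residue}, $B_0$ is cup product with $\omega$, which is nilpotent.

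\begin{proposition}\label{frame}
There is a unique $\Lambda$-basis $e_1,\dots,e_\mu$ of $\cH$ such that $e_j\equiv\varphi_j$ modulo $\fm$ and, in this basis, $D_\xi=u\xi+C$ with $C$ independent of $u$.
\end{proposition}

\begin{proof}
Write $e_j=G\varphi_j$ with $G_0=1$. The condition is $u\,\xi(G)+BG=GC$. In order $0$ it says $C_0=\omega$. In order $r>0$ it says
\begin{equation}\label{recursion}
(ru+\ad\omega)G_r-C_r=-B_r+\sum_{0<s<r}\big(G_sC_{r-s}-B_{r-s}G_s\big).
\end{equation}
The right side involves only lower orders of $G$ and $C$. Lemma \ref{division}, with $W=\End(H)\otimes R_r$ and $\nu=\ad\omega$, determines $G_r$ and $C_r$ uniquely.
\end{proof}

The remaining properties of this frame follow from uniqueness of the division, in the following form.

\begin{lemma}[Rigidity]\label{rigid}
Let $C',C''$ be $\mu\times\mu$ matrices over $R$ that are nilpotent modulo $\fm$, and let $M$ be a $\mu\times\mu$ matrix over $\Lambda$. If both $M_0$ and $u\,\xi(M)+C'M+MC''$ are independent of $u$, then $M=M_0$.
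\end{lemma}

\begin{proof}
The hypotheses also hold for $M-M_0$, so assume $M_0=0$. Suppose that $M_r$ is the lowest nonzero component. Then $(ru+\nu)M_r$ is independent of $u$, where $\nu(Z)=C'_0Z+ZC''_0$ is nilpotent. Lemma \ref{division} with $w=0$ gives $M_r=0$, a contradiction.
\end{proof}

\begin{proposition}\label{normal}
The frame $e_1,\dots,e_\mu$ has the following properties.
\begin{enumerate}[(a)]
\item For every $v\in\Theta$ we have $D_v=uv+C_v$, with $C_v$ independent of $u$.
\item $K(e_j,e_l)=\int_Y\varphi_j\varphi_l$. In particular $K$ is nondegenerate modulo $u$, and $K(a,b)=\overline{K(b,a)}$.
\item $\Gr e_j=(\deg\varphi_j)\,e_j$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Write $D_v=uv+C_v$ in this frame, with $C_v$ a matrix over $\Lambda$. As $C_v$ is $R$-linear in $v$ and $t_j$ is not a zero divisor, we may take $v=\theta_i$ or $v=t_j\pa_j$. Modulo $\fm$, $C_v$ is then $x_i$ or $0$, so $M=SC_v$ has $M_0=0$. Since $[\xi,v]=0$, the operators $D_\xi$ and $D_v$ commute, which means $u\,\xi(C_v)+[C,C_v]=u\,v(C)$. Applying $S$ gives
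\[
u\,\xi(M)+[C,M]=v(C)-\xi(C_v|_{u=0}).
\]
Hence $M=0$ by Lemma \ref{rigid}.

(b) Let $M=(K(e_j,e_l))_{j,l}$. By Proposition \ref{good}, $M_0$ is the matrix of the Poincar\'e pairing. By \eqref{flat}, $u\,\xi(M)-C^{\mathsf T}M+MC=0$. Hence $M=M_0$.

(c) Write $\Gr=u\pa_u+E+M$ in this frame. Then $M_0$ is diagonal with entries $\deg\varphi_j$. Since $[E,\xi]=0$, we have $[\Gr,D_\xi]=D_\xi$, which means $u\,\xi(M)+[C,M]=E(C)-C$. Hence $M=M_0$.
\end{proof}

By (a) and the uniqueness in Proposition \ref{frame}, the frame does not depend on $\omega$.

\subsection{Logarithmic Frobenius manifold}
We recall the definitions used in \cite[\S3.3]{CMW}, which follow \cite{LLS} and \cite[Definition 1.4]{R}.

\begin{definition}
A \emph{good opposite filtration} is an $R[u^{-1}]$-submodule $\cH_-$ with $\cH[u^{-1}]=\cH\oplus\cH_-$, which is stable under $\Gr$ and all $\nabla_v$, $v\in\Theta$, and is isotropic for $\Res_{u=0}K\,\td u$. A \emph{primitive form} is an eigenvector $\zeta\in\cH\cap u\cH_-$ of $\Gr$ such that $\nabla_v\zeta\in\cH_-$ for all $v\in\Theta$, and $v\mapsto u\nabla_v\zeta$ induces an isomorphism $\Theta\to\cH/u\cH$.
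\end{definition}

\begin{definition}\label{frobenius}
A \emph{logarithmic Frobenius structure} on $\ST$ consists of a commutative, associative, $R$-bilinear product $\circ$ on $\Theta$ with a unit, a perfect symmetric pairing $g$ on $\Theta$, and a field $E\in\Theta$, such that:
\begin{enumerate}[(i)]
\item $g(v\circ w,y)=g(w,v\circ y)$;
\item the Levi-Civita connection $\nabla^g$ is flat, and the unit is parallel;
\item the tensor $(\nabla^g_v\circ)(w,y)$ is symmetric in $v,w,y$;
\item $\Lie_E(\circ)=\circ$, and $\Lie_Eg$ is a constant multiple of $g$.
\end{enumerate}
\end{definition}

\begin{proof}[Proof of Theorem \ref{main}]
The pairing is given by Propositions \ref{pairing} and \ref{normal}(b). Put
\[
V=\bigoplus_{j=1}^\mu Re_j,\qquad\cH_-=u^{-1}V[u^{-1}],\qquad\zeta=e_1=G\varphi_1 .
\]
By Proposition \ref{normal}, $\cH_-$ is a good opposite filtration, $\zeta\in V=\cH\cap u\cH_-$, $\Gr\zeta=0$, and $\nabla_v\zeta=u^{-1}C_v\zeta\in\cH_-$.

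Reduction modulo $u$ identifies $V$ with the Jacobian algebra
\[
\Jac F=\cH/u\cH=A/(u,\tilde\theta_1F,\dots,\tilde\theta_nF),
\]
and identifies $C_v$ with multiplication by the class $\kappa(v)$ of $v(F)$. The map $\kappa:\Theta\to\Jac F$ of free $R$-modules reduces modulo $\fm$ to \eqref{tangent}, so it is an isomorphism. The class of $\zeta$ is $1$ modulo $\fm$, hence a unit. Therefore
\[
\Phi:\Theta\to V,\qquad\Phi(v)=D_v\zeta=C_v\zeta,
\]
is an isomorphism, and $\zeta$ is a primitive form.

Define the product and the metric by
\[
\kappa(v\circ w)=\kappa(v)\kappa(w),\qquad g(v,w)=K(\Phi(v),\Phi(w)).
\]
The product is commutative and associative with unit $\pa_1$, and $\Phi(v\circ w)=C_v\Phi(w)$. By Proposition \ref{normal}(b), $g$ is $R$-valued, symmetric and perfect. We check the four axioms.

(i) The $K(e_j,e_l)$ are constant, so \eqref{flat} says that $C_v$ is self-adjoint on $V$.

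(ii) Let $\nabla^g$ be the flat connection for which the fields $\Phi^{-1}(e_j)$ are parallel. It preserves $g$, and the unit $\pa_1=\Phi^{-1}(e_1)$ is parallel. The coefficient of $u$ in $[D_v,D_w]e_j=uD_{[v,w]}e_j$ gives
\begin{equation}\label{closed}
v(C_w)-w(C_v)=C_{[v,w]} .
\end{equation}
Applied to $\zeta$, this says that $\nabla^g$ is torsion-free. So it is the Levi-Civita connection.

(iii) Take $v,w,y$ parallel, so that $[v,w]=0$. Then $\Phi(\nabla^g_v(w\circ y))=v(C_w)\Phi(y)$ is symmetric in $v,w$ by \eqref{closed}. It is symmetric in $w,y$ by commutativity.

(iv) By \eqref{commutators} and $\Gr\zeta=0$, we have $\Gr\Phi(v)=\Phi(v+[E,v])$. Substituting in \eqref{homogeneous} gives $\Lie_Eg=(2-n)g$. Similarly, $E(F)=F$ gives $E\kappa(v)=\kappa(v+[E,v])$. Since $E$ acts on $\Jac F$ as a derivation, $1+\ad E$ is a derivation of $\circ$. This is the identity $\Lie_E(\circ)=\circ$.
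\end{proof}

\begin{remark}
The recursion also gives the flat coordinates. Identify $V$ with $H\otimes R$ by $e_j\mapsto\varphi_j$. Then $\Phi$ is a closed $H$-valued log $1$-form by \eqref{closed}, and $\Phi(\xi)=C(1)$. Cartan's formula for $\Lie_\xi$ shows that $\Phi$ is the differential of
\[
\log q+\sum_{r\ge1}\frac{C_r(1)}{r},
\]
where $\log q$ is the $H^2(Y)$-valued symbol with $\langle\log q,p\rangle=\log z^p$ for $p\in L$.
\end{remark}

\begin{remark}\label{comparison}
We compare with the objects of \cite{CMW}, taking for $\varphi_j$ the square-free monomials chosen there. The first paragraph of the proof of Proposition \ref{good} and the proof of Proposition \ref{normal}(b) apply to any sesquilinear pairing $\cH\times\cH\to\Lambda$ satisfying \eqref{flat} and \eqref{homogeneous}. Every such pairing, including that of \cite[\S3.2]{CMW}, is therefore a constant multiple of $K$.

The primitive form of \cite[\S3.3]{CMW} is the first vector of a frame of $\cH$ that is congruent to $(\varphi_j)$ modulo $\fm$. Modulo each power of $\fm$, this frame is obtained by a matrix $U=1+O(u^{-1})$ from the Deligne extension, in which $D_\xi=u\xi+\omega$. The matrix of $D_\xi$ in it is $U^{-1}\omega U+uU^{-1}\xi(U)$, which has no positive powers of $u$. It has no negative powers either, since $D_\xi$ preserves $\cH$. By Proposition \ref{frame} the frame is $(e_j)$, so the two primitive forms coincide.
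\end{remark}

\subsection{An example: the Hirzebruch surface \texorpdfstring{$\mathbb{F}_3$}{F3}}
Take the rays $(1,0)$, $(0,1)$, $(-1,3)$, $(0,-1)$ and the basis $1,z_1,z_2,z_1z_2$. Then $\C[P]=\C[q_1,q_2]$ with $q_1=z_2z_4$ and $q_2=z_1z_3z_2^{-3}$. In $H$ we have $x_1^2=0$ and $x_2^2=-3x_1x_2$. We work modulo $(q_1,q_2^2,t)$, and write $D_1=u\theta_1+x_1+q_2B'$ and $G=1+q_2G'$.

On $\cH$ we have $D_1=D_3$, so $D_11=z_1$ and $D_1z_1=z_1z_3=q_2z_2^3$. In $\cH_0$, Lemma \ref{residue} gives $z_2^{l+1}=(x_2-lu)z_2^l$. Hence
\[
B'(1)=0,\qquad B'(x_1)=x_2(x_2-u)(x_2-2u)=2u^2x_2+9u\,x_1x_2 .
\]
By Proposition \ref{normal}(a), $(u+\ad x_1)G'+B'$ is independent of $u$. Lemma \ref{division} gives
\[
G'=-SB'+[x_1,S^2B']-[x_1,[x_1,S^3B']],
\]
so $G'(1)=-2x_2$. Thus
\[
\zeta\equiv1-2q_2z_2\pmod{(q_1,q_2^2,t)}.
\]
For this surface, which is not semi-Fano, the volume form needs a correction already at $t=0$.

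\begin{thebibliography}{99}

\bibitem{Ba} S. Barannikov, \emph{Quantum periods, I. Semi-infinite variations of Hodge structures}, Int. Math. Res. Not. (2001), no. 23, 1243--1264.

\bibitem{BH} W. Bruns and J. Herzog, \emph{Cohen-Macaulay rings}, Cambridge University Press, 1993.

\bibitem{CMW} K. Chan, Z. N. Ma and H. Wen, \emph{A perturbative construction of primitive forms from log Landau-Ginzburg mirrors of toric manifolds}, arXiv:2312.04239.

\bibitem{CCIT} T. Coates, A. Corti, H. Iritani and H.-H. Tseng, \emph{Hodge-theoretic mirror symmetry for toric stacks}, J. Differential Geom. \textbf{114} (2020), 41--115.

\bibitem{CLS} D. Cox, J. Little and H. Schenck, \emph{Toric varieties}, Grad. Stud. Math. 124, Amer. Math. Soc., 2011.

\bibitem{Da} V. I. Danilov, \emph{The geometry of toric varieties}, Russian Math. Surveys \textbf{33} (1978), no. 2, 97--154.

\bibitem{DS} A. Douai and C. Sabbah, \emph{Gauss-Manin systems, Brieskorn lattices and Frobenius structures (I)}, Ann. Inst. Fourier \textbf{53} (2003), 1055--1116.

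\bibitem{Fu} W. Fulton, \emph{Introduction to toric varieties}, Ann. of Math. Stud. 131, Princeton University Press, 1993.

\bibitem{Gi} A. Givental, \emph{A mirror theorem for toric complete intersections}, in: Topological field theory, primitive forms and related topics, Progr. Math. 160, Birkh\"auser, 1998, 141--175.

\bibitem{GHK} M. Gross, P. Hacking and S. Keel, \emph{Mirror symmetry for log Calabi-Yau surfaces I}, Publ. Math. IH\'ES \textbf{122} (2015), 65--168.

\bibitem{Gu} M. Guest, \emph{Quantum cohomology via $D$-modules}, Topology \textbf{44} (2005), 263--281.

\bibitem{HYZZ} T. Hinault, T. Y. Yu, C. Zhang and S. Zhang, \emph{Decomposition and framing of F-bundles and applications to quantum cohomology}, arXiv:2411.02266.

\bibitem{HV} K. Hori and C. Vafa, \emph{Mirror symmetry}, arXiv:hep-th/0002222.

\bibitem{I1} H. Iritani, \emph{Quantum $D$-modules and generalized mirror transformations}, Topology \textbf{47} (2008), 225--276.

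\bibitem{I2} H. Iritani, \emph{A mirror construction for the big equivariant quantum cohomology of toric manifolds}, Math. Ann. \textbf{368} (2017), 279--316.

\bibitem{KK} H. Kim and T. Kim, \emph{Higher residues and canonical pairing on the twisted de Rham cohomology}, arXiv:2304.11678.

\bibitem{LLS} C. Li, S. Li and K. Saito, \emph{Primitive forms via polyvector fields}, arXiv:1311.1659.

\bibitem{LZ} S. Li and J. Zhou, \emph{Regularized integrals on Riemann surfaces and modular forms}, Comm. Math. Phys. \textbf{388} (2021), 1403--1474.

\bibitem{R} T. Reichelt, \emph{A construction of Frobenius manifolds with logarithmic poles and applications}, Comm. Math. Phys. \textbf{287} (2009), 1145--1187.

\bibitem{RS} T. Reichelt and C. Sevenheck, \emph{Logarithmic Frobenius manifolds, hypergeometric systems and quantum $D$-modules}, J. Algebraic Geom. \textbf{24} (2015), 201--281.

\bibitem{S1} K. Saito, \emph{Period mapping associated to a primitive form}, Publ. Res. Inst. Math. Sci. \textbf{19} (1983), 1231--1264.

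\bibitem{S2} K. Saito, \emph{The higher residue pairings $K_F^{(k)}$ for a family of hypersurface singular points}, in: Singularities, Part 2, Proc. Sympos. Pure Math. 40, Amer. Math. Soc., 1983, 441--463.

\end{thebibliography}

\end{document}
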